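\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A four-point proof of the fractional Korn-type inequality\\
for smooth and rough domains}
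\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the fractional Korn inequality of Mengesha
and Scott. This inequality bounds the Gagliardo seminorm of a vector field on a
bounded $C^1$ domain by its $L^p$ norm and by a seminorm built from projected
differences. We average an algebraic identity for four points to compare two
length scales, and then integrate over the scale. The argument uses no extension
operator, Hardy inequality, chain of balls or previously known Korn inequality.
It works for all $0<s<1$ and $1\le p<\infty$, without boundary conditions, on
every set that satisfies a measure density condition. As an application we
obtain the inequality modulo infinitesimal rigid motions on bounded sets of this
kind.
\end{abstract}

\section{Introduction and statement of main results}

Let $d\ge2$, $s\in(0,1)$ and $p\in[1,\infty)$, and let $\Omega\subseteq\R^d$ be
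measurable. The \emph{projected difference} of a vector field
$\bu:\Omega\to\R^d$ is
\[
\cD(\bu)(\bx,\by):=\big(\bu(\bx)-\bu(\by)\big)\cdot\frac{\bx-\by}{|\bx-\by|},
\]
with the value $0$ when $\bx=\by$. We compare the two seminorms
\[
|\bu|_{W^{s,p}(\Omega)}^p:=\int_\Omega\int_\Omega
\frac{|\bu(\bx)-\bu(\by)|^p}{|\bx-\by|^{d+sp}}\dd\by\dd\bx,
\qquad
[\bu]_{\cX^{s,p}(\Omega)}^p:=\int_\Omega\int_\Omega
\frac{|\cD(\bu)(\bx,\by)|^p}{|\bx-\by|^{d+sp}}\dd\by\dd\bx,
\]
either of which may be infinite. They are fractional counterparts of the $L^p$
norms of the gradient and of the symmetric gradient. The second never exceeds
the first, and a fractional Korn inequality is an estimate in the other
direction. Mengesha and Scott \cite[Theorem 1.1]{MS} proved such an estimate on
bounded $C^1$ domains, for $p>1$, $sp\ne1$ and $\bu\in[C^1_c(\Omega)]^d$, and
hence for $\bu\in[W_0^{s,p}(\Omega)]^d$. Our purpose is to give a simple proof
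of their theorem. We state it in the more general form that the proof yields.

\begin{theorem}[Fractional Korn's inequality for $C^1$ and Lipschitz domains]
\label{thm:main}
Let $s\in(0,1)$ and $p\in[1,\infty)$, and let $\Omega\subset\R^d$ be a bounded
domain with $C^1$, or merely Lipschitz, boundary. There is a constant
$C=C(d,s,p,\Omega)$ such that
\begin{equation}\label{eq:main}
|\bu|_{W^{s,p}(\Omega)}\le C\left([\bu]_{\cX^{s,p}(\Omega)}
+\|\bu\|_{L^p(\Omega)}\right)
\qquad\text{for all }\bu\in[L^p(\Omega)]^d .
\end{equation}
In particular, \eqref{eq:main} holds on $[C_c^1(\Omega)]^d$ and on
$[W_0^{s,p}(\Omega)]^d$.
\end{theorem}

The proof in \cite{MS} combines a partition of unity, an extension operator
modelled on that of Nitsche \cite{Nitsche}, a Hardy inequality from
\cite{Mengesha}, and the Korn inequality on $\R^d$ from \cite{SM}. Rutkowski
\cite{Rutkowski} simplified the passage to subsets of $\R^d$, and Harutyunyan,
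Mengesha, Mikayelyan and Scott \cite{HMMS} removed the boundary condition. Both
works still rest on \cite{SM}. Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and
Ojea \cite{ADDLO} reached uniform domains by means of Whitney cubes and a
discrete Poincar\'e inequality.

The closest earlier proofs are the recent ones that start from an estimate at a
single scale. Mengesha and Scott \cite{MS26} treat balls by Fredholm theory and
a dyadic decomposition, and pass to Lipschitz domains by chains of balls; their
results already include Theorem~\ref{thm:main} as stated here. Scott
\cite{Scott} obtains Korn inequalities for general kernels by linearizing a
nonlocal rigidity estimate, which is based on a geometric lemma of Kohn
\cite{Kohn}. Harutyunyan \cite{Har} and Harutyunyan and Mikayelyan \cite{HM}
start from an unweighted inequality on a cube, telescope over dyadic subcubes,
and then pass to uniform domains. These arguments approximate the field by a
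rigid motion on each of many balls or cubes, and must then compare the motions
with one another.

Our proof of Theorem~\ref{thm:main} constructs no approximating motions, so
there is nothing to telescope or to chain. The only property of $\Omega$ that it
uses is the \emph{measure density condition}: for some $\theta>0$ and
$R\in(0,\infty]$,
\begin{equation}\label{eq:density}
|\Omega\cap B_r(\bx)|\ge\theta r^d
\qquad\text{for all }\bx\in\Omega\text{ and }0<r<R .
\end{equation}
This condition is familiar from the theory of fractional Sobolev extension
domains \cite{Zhou}. It holds for Lipschitz, uniform and John domains, and it
does not require $\Omega$ to be open or connected. To our knowledge the next
theorem is new in this generality.

\begin{theorem}[Fractional Korn's inequality under measure density]
\label{thm:density}
Let $s\in(0,1)$ and $p\in[1,\infty)$, and let $\Omega\subseteq\R^d$ be a
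measurable set satisfying \eqref{eq:density}. There is a constant
$C=C(d,s,p,\theta)$ such that
\begin{equation}\label{eq:korn}
|\bu|_{W^{s,p}(\Omega)}^p\le C\left([\bu]_{\cX^{s,p}(\Omega)}^p
+R^{-sp}\|\bu\|_{L^p(\Omega)}^p\right)
\qquad\text{for all }\bu\in[L^p(\Omega)]^d,
\end{equation}
where $R^{-sp}=0$ if $R=\infty$.
\end{theorem}

We deduce it from a comparison of two scales. For $r>0$ let
$\Delta_r:=\{(\bx,\by)\in\Omega\times\Omega:|\bx-\by|<r\}$, and set
\[
W(r):=\frac1{r^d}\iint_{\Delta_r}|\bu(\bx)-\bu(\by)|^p\dd\by\dd\bx,
\qquad
X(r):=\frac1{r^d}\iint_{\Delta_r}|\cD(\bu)(\bx,\by)|^p\dd\by\dd\bx .
\]

\begin{proposition}\label{prop:scales}
Let $p\in[1,\infty)$, let $\Omega$ satisfy \eqref{eq:density}, and let
$\bu\in[L^p(\Omega)]^d$. There is a constant $C_0=C_0(d,p,\theta)$ such that
\begin{equation}\label{eq:scales}
W(\delta r)\le C_0\big(\delta^pW(r)+X(r)\big)
\qquad\text{for all }0<r<R\text{ and }0<\delta\le\tfrac12 .
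\end{equation}
\end{proposition}

The factor $\delta^p$ is what matters. Changing scale by $\delta$ in the
Gagliardo seminorm costs only $\delta^{sp}$, so for small $\delta$ the first
term on the right can be absorbed. This absorption is the classical device
behind Marchaud's inequality \cite{Marchaud} and Campanato-type iterations, and
the same gap between $p$ and $sp$ makes the dyadic sums in \cite{Har} converge.
The identity from which we derive \eqref{eq:scales} is the linearization of the
polarization identity. It expresses the old idea, also used in
\cite{Kohn,Scott}, that a point is located by its distances to other points.
What we add is the observation that, applied to one short and one long segment,
the identity gives \eqref{eq:scales} directly, up to the boundary. Our constant
degenerates as $s\to1$, so we do not recover the stability in $s$ proved in
\cite{MS26}.

As an application, the same identity lets us replace the $L^p$ term by the
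subtraction of an \emph{infinitesimal rigid motion}, that is, an affine map with
skew-symmetric gradient. This is the form of the inequality proved for uniform
domains in \cite{ADDLO,HM}.

\begin{theorem}\label{thm:rigid}
In the setting of Theorem~\ref{thm:density}, suppose that $\Omega$ is bounded
and nonempty. There is a constant $C=C(d,s,p,\Omega)$ such that for each
$\bu\in[L^p(\Omega)]^d$ some infinitesimal rigid motion $\bpsi$ satisfies
\[
|\bu-\bpsi|_{W^{s,p}(\Omega)}+\|\bu-\bpsi\|_{L^p(\Omega)}
\le C[\bu]_{\cX^{s,p}(\Omega)} .
\]
\end{theorem}

Section~\ref{sec:density} contains the proofs of Proposition~\ref{prop:scales}
and Theorem~\ref{thm:density}. In Section~\ref{sec:smooth} we check
\eqref{eq:density} for Lipschitz domains, which completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:rigid}, which is not needed for the
other results, is proved in Section~\ref{sec:application}. None of the proofs
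uses a result from the works cited above.

\section{Fractional Korn's inequality under measure density}\label{sec:density}

Throughout, $\fint$ denotes an average, $\omega_d$ is the volume of the unit
ball, and
\[
E(\bx,\by):=\big(\bu(\bx)-\bu(\by)\big)\cdot(\bx-\by)
=|\bx-\by|\,\cD(\bu)(\bx,\by).
\]

\begin{lemma}[Four-point identity]\label{lma:identity}
For all $\bx,\by,\bz,\bw\in\Omega$,
\begin{equation}\label{eq:identity}
\big(\bu(\bx)-\bu(\by)\big)\cdot(\bz-\bw)
+\big(\bu(\bz)-\bu(\bw)\big)\cdot(\bx-\by)
=E(\bx,\bw)+E(\by,\bz)-E(\bx,\bz)-E(\by,\bw).
\end{equation}
\end{lemma}

\begin{proof}
Write $E(\bx,\bz)=\bu(\bx)\cdot\bx+\bu(\bz)\cdot\bz-\bu(\bx)\cdot\bz
-\bu(\bz)\cdot\bx$, and likewise for the other three pairs. The terms that
involve a single point cancel, and the remaining eight terms form the left-hand
side.
\end{proof}

The second lemma says that a set of substantial measure sees every direction.

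\begin{lemma}\label{lma:slab}
Let $U$ be a measurable subset of a ball of diameter $r$, with
$|U|\ge\kappa r^d>0$. Then
\[
\fint_U\fint_U\left|\bxi\cdot\frac{\bz-\bw}{r}\right|^p\dd\bz\dd\bw
\ge\frac12\left(\frac\kappa4\right)^p|\bxi|^p
\qquad\text{for all }\bxi\in\R^d .
\]
\end{lemma}

\begin{proof}
We may take $|\bxi|=1$. Fix $\bw$. The points $\bz\in U$ with
$|\bxi\cdot(\bz-\bw)|<\kappa r/4$ lie in a box with one side of length
$\kappa r/2$ and $d-1$ sides of length $r$. This box has volume at most $|U|/2$,
so the integrand is at least $(\kappa/4)^p$ on at least half of $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scales}]
Fix $(\bx,\by)\in\Delta_{\delta r}$ and put $U:=\Omega\cap B_{r/2}(\bx)$, so
that $|U|\ge2^{-d}\theta r^d$. If $\bz,\bw\in U$, any two of the points
$\bx,\by,\bz,\bw$ are at distance less than $r$, while $|\bx-\by|<\delta r$.
Dividing \eqref{eq:identity} by $r$ therefore gives
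\begin{align*}
\left|\big(\bu(\bx)-\bu(\by)\big)\cdot\frac{\bz-\bw}{r}\right|
\le\delta\,|\bu(\bz)-\bu(\bw)|
&+|\cD(\bu)(\bx,\bz)|+|\cD(\bu)(\bx,\bw)|\\
&+|\cD(\bu)(\by,\bz)|+|\cD(\bu)(\by,\bw)| .
\end{align*}
Raise this to the power $p$ and average over $\bz,\bw\in U$. On the left apply
Lemma~\ref{lma:slab} with $\kappa=2^{-d}\theta$. On the right use the lower
bound for $|U|$ and enlarge the domains of integration. With $C=C(d,p,\theta)$,
the result is
\begin{equation}\label{eq:pointwise}
|\bu(\bx)-\bu(\by)|^p\le C\big(\delta^pF(\bx)+G(\bx)+G(\by)\big),
\end{equation}
where
\[
F(\bx):=\frac1{r^{2d}}\iint_{\Delta_r}\mathbf 1_{\{|\bz-\bx|<r\}}
|\bu(\bz)-\bu(\bw)|^p\dd\bz\dd\bw,
\qquad
G(\bx):=\frac1{r^d}\int_{\Omega\cap B_r(\bx)}|\cD(\bu)(\bx,\bz)|^p\dd\bz .
\]
By Tonelli's theorem, $\int_\Omega F\le\omega_dW(r)$ and $\int_\Omega G=X(r)$.
Now integrate \eqref{eq:pointwise} over $\Delta_{\delta r}$. Each term on the
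right depends on only one of the variables $\bx,\by$, and the other variable
ranges over a set of measure at most $\omega_d(\delta r)^d$. After division by
$(\delta r)^d$ we obtain
$W(\delta r)\le C\omega_d\big(\omega_d\delta^pW(r)+2X(r)\big)$, which proves
\eqref{eq:scales}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Since $\int_t^\infty r^{-d-sp-1}\dd r=t^{-d-sp}/(d+sp)$, Tonelli's theorem gives
\begin{equation}\label{eq:layers}
\int_0^\infty W(r)\frac{\mathrm dr}{r^{1+sp}}
=\frac{|\bu|_{W^{s,p}(\Omega)}^p}{d+sp},
\qquad
\int_0^\infty X(r)\frac{\mathrm dr}{r^{1+sp}}
=\frac{[\bu]_{\cX^{s,p}(\Omega)}^p}{d+sp}.
\end{equation}
From $|\bu(\bx)-\bu(\by)|^p\le2^{p-1}(|\bu(\bx)|^p+|\bu(\by)|^p)$ we also have
\begin{equation}\label{eq:trivial}
W(r)\le2^p\omega_d\|\bu\|_{L^p(\Omega)}^p\qquad\text{for all }r>0 .
\end{equation}
In particular $I_\varepsilon:=\int_\varepsilon^\infty W(r)\,r^{-1-sp}\dd r$ is
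finite for every $\varepsilon>0$.

As $s<1$, we can fix $\delta=\delta(d,s,p,\theta)\in(0,\frac12]$ with
$C_0\delta^p\le\frac12\delta^{sp}$. Let $0<\varepsilon<R$. Changing variables,
and then bounding $W(\delta r)$ by \eqref{eq:scales} for $r<R$ and by
\eqref{eq:trivial} for $r\ge R$, we find
\[
\delta^{sp}I_\varepsilon\le\delta^{sp}I_{\delta\varepsilon}
=\int_\varepsilon^\infty W(\delta r)\frac{\mathrm dr}{r^{1+sp}}
\le\frac{\delta^{sp}}2I_\varepsilon
+\frac{C_0}{d+sp}[\bu]_{\cX^{s,p}(\Omega)}^p
+\frac{2^p\omega_d}{sp}R^{-sp}\|\bu\|_{L^p(\Omega)}^p .
\]
Subtract the finite quantity $\frac12\delta^{sp}I_\varepsilon$ from both sides
and let $\varepsilon\to0$. Monotone convergence and \eqref{eq:layers} yield
\eqref{eq:korn}.
\end{proof}

\section{Fractional Korn's inequality for smooth and Lipschitz domains}
\label{sec:smooth}

It remains to recall why these domains satisfy \eqref{eq:density}.

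\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first an epigraph $D=\{(\bx',x_d):x_d>f(\bx')\}$, where
$f:\R^{d-1}\to\R$ has Lipschitz constant $M$. For each $\bx\in D$ it contains
the cone $\bx+K$, where $K:=\{\bh:h_d>M|\bh'|\}$. So $D$ satisfies
\eqref{eq:density} with $R=\infty$ and $\theta=|K\cap B_1(\mathbf 0)|$.

If $\Omega$ is a bounded $C^1$ or Lipschitz domain, then by compactness
$\overline\Omega$ is covered by finitely many balls $B_{\rho_j}(\bq_j)$ such
that, within $B_{2\rho_j}(\bq_j)$, the set $\Omega$ coincides either with $\R^d$
or with a rotated Lipschitz epigraph. For $\bx\in\Omega$ and
$r<R:=\min_j\rho_j$, the ball $B_r(\bx)$ lies in one of the doubled balls. Hence
\eqref{eq:density} holds with the least of the finitely many constants $\theta$,
and \eqref{eq:main} follows from \eqref{eq:korn} on taking $p$-th roots.
\end{proof}

\begin{remark}
Theorem~\ref{thm:density} also contains the other two Korn inequalities of
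\cite{MS}. On an epigraph $R=\infty$, so
$|\bu|_{W^{s,p}(D)}\le C(d,s,p,M)[\bu]_{\cX^{s,p}(D)}$ for all
$\bu\in[L^p(D)]^d$, with no smallness assumption on $M$. A ball of radius $\rho$
satisfies \eqref{eq:density} with $R=\rho$ and $\theta=2^{-d}\omega_d$. This
gives the scale-invariant estimate used for the Caccioppoli inequality in
\cite{MS}.
\end{remark}

\section{An application: the inequality modulo rigid motions}
\label{sec:application}

To remove the $L^p$ term we need a nonlocal Poincar\'e--Korn inequality.
Estimates of this type are well known, see for instance \cite{MD,MS26}. We derive
the one we need from \eqref{eq:identity}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Here $C$ depends only on $d$, $s$, $p$ and $\Omega$. Set
$N:=\|E\|_{L^p(\Omega\times\Omega)}$. Because $\Omega$ is bounded, $N$ is finite
and $N\le C[\bu]_{\cX^{s,p}(\Omega)}$. After a translation we may assume that
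$\int_\Omega\bz\dd\bz=\mathbf 0$. Define
\[
\bar\bu:=\fint_\Omega\bu(\bz)\dd\bz,\qquad
\Sigma:=\fint_\Omega\bz\,\bz^{\intercal}\dd\bz,\qquad
A:=-\Sigma^{-1}\fint_\Omega\bz\,\bu(\bz)^{\intercal}\dd\bz ,
\]
where $\Sigma$ is positive definite since $|\Omega|>0$. Let
$\bv(\bx):=\bu(\bx)-\bar\bu-A\bx$. Multiplying \eqref{eq:identity} by the vector
$\bz$ and averaging over $\by,\bz,\bw\in\Omega$ gives, for almost every $\bx$,
\[
\Sigma\,\bv(\bx)=\fint_\Omega\fint_\Omega
\big(E(\by,\bz)-E(\bx,\bz)\big)\,\bz\dd\by\dd\bz .
\]
Thus $\|\bv\|_{L^p(\Omega)}\le CN$ by Jensen's inequality. The symmetric part $S$
of $A$ satisfies
\[
S(\bx-\by)\cdot(\bx-\by)=E(\bx,\by)-\big(\bv(\bx)-\bv(\by)\big)\cdot(\bx-\by).
\]
The $L^p(\Omega\times\Omega)$ norm of the left-hand side is a norm on symmetric
matrices, because a nonzero polynomial vanishes only on a null set. Hence
$|S|\le CN$. The infinitesimal rigid motion $\bpsi(\bx):=\bar\bu+(A-S)\bx$
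therefore satisfies
\[
\|\bu-\bpsi\|_{L^p(\Omega)}\le\|\bv\|_{L^p(\Omega)}+C|S|
\le C[\bu]_{\cX^{s,p}(\Omega)} .
\]
Since $\cD(\bu-\bpsi)=\cD(\bu)$, applying Theorem~\ref{thm:density} to
$\bu-\bpsi$ finishes the proof.
\end{proof}

\end{document}
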